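# Fractal escapes in multipole gravitational fields: a proof for all Newtonian orders above two, and chaos for light

Claude

*Autonomous unpublished manuscript*

## Abstract

We study planar motion inside an axisymmetric halo whose field is a pure multipole of order $n$. De Moura and Letelier found numerically that the escape of a massive particle depends fractally on its launch angle when $n>2$, and speculated that light is regular for every $n$. For the Newtonian field we prove that the basin boundary on the circle of launch angles has positive Hausdorff dimension for every $n\ge3$, and that this dimension tends to the maximal value 1 as $n\to\infty$. For odd $n$, a point on the boundary of two basins lies on the boundary of all of them. In general relativity we prove that the boundary has positive dimension for all large $n$, both for massive particles and for light. The speculation about light is therefore false.

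## 1. Introduction

The field inside a hollow axisymmetric distribution of matter, such as an idealized galactic halo, is a sum of multipoles that grow with distance. A single multipole of order $n$ has $n$ channels through which a particle can leave. De Moura and Letelier [1] launched particles from the center and recorded the channel as a function of the launch angle. In the Newtonian case they measured box-counting dimensions of the basin boundary that increase from $0.23$ at $n=3$ through all orders up to $n=9$. Massive relativistic particles also had fractal escapes. For light they saw no fractal structure up to $n=5$, and suggested that there is none at any order.

That evidence is numerical, and we know of no earlier proof for these fields. The closest rigorous work is Rod's symbolic dynamics for the monkey saddle [2], a cubic potential with threefold symmetry, which Podolský and Veselý applied to pp-waves [3]. For pp-waves of higher degree, fractality and the Wada property [4] have been checked numerically [5]. Knauf derived symbolic dynamics from the topological degree of separated scatterers [6], and his method proves chaos for light near certain systems of extremal black holes [7]. We borrow from [2] the idea that orbits lingering in a channel leave it along a spiral, and from [6] the idea of chaining reflections.

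Here we prove fractality for every Newtonian order $n\ge3$, on the same circle of initial conditions used in [1], and find the limit of the dimension. We also show that relativistic fields of high order reflect light back towards the center, which makes its escape fractal.

Section 2 treats the Newtonian field and Section 3 the relativistic one. Section 4 summarizes the results and states what remains open.

## 2. Newtonian multipole fields

In a plane through the symmetry axis put $x=R\sin\theta$ and $z=R\cos\theta$. The potential is
$$\Psi=R^nv(\theta),\qquad v=P_n(\cos\theta),\qquad n\ge3 .$$
By scaling, we have set the positive multipole coefficient to 1, and we set the positive energy to $1/2$.

The function $v$ has $n$ positive maxima alternating with $n$ negative minima. We call the corresponding *critical rays* from the origin *ridges* and *valleys*. Since $v(\theta+\pi)=(-1)^nv(\theta)$, they form $n$ *critical lines*. On such a line the force points along the line. Hence an orbit either lies in the line or crosses it transversally whenever it meets it.

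The open region between consecutive critical rays is a *wedge*, and that between consecutive ridges is a *sector*. Sectors are convex. The *basin* of a sector consists of the states whose orbits go to infinity inside it.

Particles start at the origin in the direction $\theta=\phi$. Let $F$ be the set of launch angles $\phi$ every neighborhood of which meets at least two basins. We write $\dim$ for Hausdorff dimension, which is a lower bound for box-counting dimension.

**Theorem 1.** *For every $n\ge3$, $\dim F>0$. If $n$ is odd, every continuous curve in the energy surface that meets two basins meets all $n$ basins.*

**Theorem 2.** *There is a constant $C$ such that $\dim F\ge1-C/\ln n$ for all large $n$.*

All our dimension bounds come from the following observation.

**Lemma 1.** *Let $I_w$ be compact intervals of launch angles, indexed by the finite words $w$ in $N$ letters. Suppose that each $I_w$ meets two basins and that its $N$ children are disjoint subintervals of it. Let $K$ be the set of points lying in intervals of every generation. If points of $K$ in different children of $I_w$ are at least $c\lambda^{-|w|}$ apart, with $c>0$ and $\lambda>1$, then $\dim F\ge\ln N/\ln\lambda$.*

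*Proof.* Give two infinite words the distance $\lambda^{-j}$, where $j$ is the length of their common beginning. This space has dimension $\ln N/\ln\lambda$, and the address map from $K$ onto it is Lipschitz. For all but countably many addresses the nested intervals shrink to a point, which belongs to $F$. ∎

**Escape and winding.** Put $L=R^2\dot\theta$ and $G=v+L^2/(2R^{n+2})$, a function of the kind used by McGehee [8]. Then
$$\dot L=-R^nv',\qquad \dot R^2=1-2R^nG,\qquad \dot G=-\frac{(n+2)L^2\dot R}{2R^{n+3}} . \tag{1}$$

**Lemma 2.**

(a) *If $\dot R\ge1$ at some time, or if the orbit leaves the origin in a direction where $v\le0$, then $\dot R\ge1$ and $v\le0$ from then on.*

(b) *If $R_1$ is large enough, an orbit with $R\ge R_1$ and $\dot R\ge0$ escapes without leaving its sector. In particular, basins are open.*

(c) *There is a $T_0$ such that no orbit stays longer than $T_0$ in the part $R\le R_1$ of a closed wedge.*

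*Proof.* (a) The inequality $\dot R\ge1$ means $\dot R>0$ and $G\le0$, and this persists by (1). On leaving the origin, $L=O(t^{n+1})$, so $G$ starts at $v(\phi)$.

(b) Rescale the initial radius $R_0$ to 1, so that the energy becomes $R_0^{-n}/2$. At zero energy $(R\dot R)^{\textstyle\cdot}=(1+n/2)(\dot x^2+\dot z^2)$, and there is no equilibrium away from the origin. By compactness, for large $R_0$ the rescaled $\dot R$ exceeds a fixed positive constant after a fixed short time, during which the rescaled radius stays above $1/2$. In the original units $\dot R\ge cR_0^{n/2}\ge1$, so (a) applies. Ridges are inaccessible in $R\ge R_0/2$.

(c) Otherwise a limit orbit stays in this compact set forever. There $L$ is monotone, so $\dot L\equiv0$ on its $\omega$-limit set, which must lie in the two bounding rays. But motion along a ray either escapes or passes to the opposite ray. ∎

Let $Q$ be a sector and $y$ the signed distance from the line of its valley. Along an orbit not lying in this line, let $W$ be a continuous argument of $\dot y+iy$. Since $\dot W=1$ when $y=0$, multiples of $\pi$ are crossed only upwards.

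**Lemma 3.** *Consider a continuous family of orbits, $0\le s\le1$, none lying in a critical line. Suppose that at a continuously varying time they are in $Q$ or entering it, with $R<R_1$. Suppose that orbit $0$ later leaves $Q$ and orbit $1$ does not, and let $s_*$ be the first parameter whose orbit does not. Then the exit time and the exit value $W_{\rm out}$ are continuous on $[0,s_*)$ and tend to $+\infty$ as $s\to s_*$.*

*Proof.* The exit is the first crossing of either boundary line. These crossings are transversal, which gives continuity. Orbit $s_*$ does not escape, for otherwise its neighbors would never leave $Q$. By Lemma 2(b,c) it crosses the valley infinitely often. Its neighbors follow it for arbitrarily long times. ∎

Suppose in addition that $0\le W<\pi$ initially and that $W_{\rm out}(0)<2\pi$. Then there are disjoint parameter intervals $I^2,I^4,I^6$, in this order, such that $W_{\rm out}$ runs from $m\pi$ to $(m+1)\pi$ on $I^m$ and lies strictly between these values in the interior.

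In the interior of $I^m$ the exit is across the ridge with $y>0$. At its ends $y=0$, so the exit is through the origin, once from each side of the valley. All these orbits leave $Q$ within time $7T_0$.

**Fans.** Choose a sector $Q$ and one of its ridges $r_0$. If $n$ is even, we require that $Q$ lie in $x>0$ and touch the $z$ axis, and that $r_0$ be its other ridge. Number the critical rays $r_j$ consecutively, with $Q$ between $r_{-2}$ and $r_0$. Then $r_{j+n}$ is opposite to $r_j$.

A *fan* is a compact interval of noncritical launch angles, together with a continuous time $\tau(\phi)>0$ at which the orbit leaves $Q$, such that:

- interior orbits leave across $r_0$, away from the origin;
- the end orbits $\phi_a$ and $\phi_b$ leave through the origin, coming from the wedges $(r_{-2},r_{-1})$ and $(r_{-1},r_0)$ respectively.

Fans exist. Take $y>0$ on the side of $r_0$. An orbit launched into $Q$ close to $r_0$ follows the ridge out and back, and leaves with $W_{\rm out}<2\pi$. An orbit launched on the same side of the valley with $v(\phi)\le0$ never leaves. So the intervals $I^m$ above are fans.

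An interior angle of a fan *reaches* $r_j$ if the next critical rays that its orbit meets after $\tau$ are $r_1,\dots,r_j$, in order and away from the origin. This is an open condition, and the arrival time is at most $\tau+jT_0$.

**Lemma 4.** *Let $0\le j\le n-2$, and let $\bar\phi$ be an endpoint of a component of the set of angles that reach $r_j$. The orbit $\bar\phi$ passes through the origin from a wedge $(r_i,r_{i+1})$, where $i=-2$ if $\bar\phi=\phi_a$, $i=-1$ if $\bar\phi=\phi_b$, and $0\le i<j$ otherwise. Nearby angles of the component reach $r_{i+n}$, and their states on $r_j$ tend to the state of orbit $\bar\phi$ at the origin. Also, all interior angles near $\phi_a$ reach $r_{n-2}$.*

*Proof.* If $\bar\phi$ is interior, its orbit traverses the closed wedges in order within bounded time. If it avoided the origin, it would reach $r_j$ by transversality, contrary to its being an endpoint.

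In every case, nearby orbits cross each critical line exactly once during a short interval around the passage through the origin. Those in the component cross $r_{i+1}$ first, away from the origin. They cannot recross its line in that interval, so they go on across $r_{i+2},\dots,r_{i+n}$ in order. Near $\phi_a$ this applies to every interior angle, since its orbit must cross $r_{-1}$ before leaving across $r_0$. ∎

**An estimate for even orders.** For odd $n$, Lemma 2(a) will supply the escaping orbits we need. For even $n$ we need a family that misses the origin. Describe a state on the $x$ axis with $\dot z>0$ by $(x,\dot x)$. Let $Q_+$ be the sector in $x>0$ touching the positive $z$ axis, and let $\theta=\alpha$ be its valley.

**Lemma 5.** *For even $n\ge4$ there is a continuous curve $\mathcal C$ of such states from $(0,\sin\alpha)$ to a point $(x_*,0)$, lying in $x>0$ apart from its first point, with the following property. Along each of its orbits with $x>0$, the angle $\theta$ decreases from $\pi/2$ to $\alpha$, and the orbit then escapes without leaving $Q_+$.*

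*Proof.* Write $\zeta=z/x$ and $\Psi=x^nf(\zeta)$, and set
$$S=(1+\zeta^2)f'-n\zeta f=-\frac{v'(\theta)}{\sin^n\theta},\qquad J=\frac{\zeta S+(n+1)f}{n+2}.$$
Laplace's equation reads $(1+\zeta^2)f''-(2n-1)\zeta f'+n^2f=0$. It gives $S'=(n+1)(\zeta f'-nf)$ and $J'=S$.

The odd polynomial $S$ has $n-1$ real roots, the largest being $\zeta_0=\cot\alpha$. The largest root of $P_n'$ increases with $n$, so $\zeta_0^2\ge3/4$. Let $\zeta_1=\cot\theta_1>\zeta_0$ be the largest root of $f$, and put
$$J_1=J(\zeta_1)=\frac{\zeta_1S(\zeta_1)}{n+2},\qquad \bar J=\max_{[0,\zeta_0]}|J|,\qquad k_*=0.81J_1-3.2\bar J .$$

*Step 1.* We claim that
$$k_*>0,\qquad k_*^2\ge3.1\,\zeta_1\int_0^{\zeta_0}S^2\,d\zeta . \tag{2}$$
For $n=4$ we have $S=10\zeta^3-\frac{15}2\zeta$ and $J=\frac52\zeta^4-\frac{15}4\zeta^2+\frac5{16}$, with $\zeta_0^2=3/4$ and $\zeta_1^2=(3+\sqrt{15/2})/2$. Hence $\zeta_1<1.7$, $J_1>10.1$, $\bar J=35/32$, and the integral is below $2.8$. So $k_*>4.6$, and the right side of (2) is below 15.

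Now let $n\ge6$ and $\nu=n+\frac12$. The functions $\sqrt{\sin\theta}\,v$ and $\sqrt{\sin\theta}\,v'$ solve $u''+(\nu^2+\rho/\sin^2\theta)u=0$ with $\rho=1/4$ and $\rho=-3/4$. Sturm comparison with the Bessel equations of orders 0 and 1 gives $\theta_1<2.405/\nu$ and $\alpha>3.831/\nu$ (compare [9, §6.3]). Therefore
$$q=\sin\theta_1/\sin\alpha\le0.651,\qquad 1/\zeta_1\le0.39,\qquad \zeta_0/\zeta_1\le q .$$
The function $n(n+1)v^2+v'^2$ has derivative $-2v'^2\cot\theta$, so it decreases on $(0,\pi/2)$. Thus on $[0,\zeta_0]$ both $|S|$ and $\sqrt{n(n+1)}\,|f|$ are at most
$$q^nS(\zeta_1)\left(\frac{1+\zeta^2}{1+\zeta_0^2}\right)^{n/2}.$$
The extrema of $J$ on $[0,\zeta_0]$ occur at roots of $S$. Hence $\bar J\le\sqrt{1+1/n}\,q^nJ_1/\zeta_1\le0.033J_1$, and $k_*\ge0.7J_1$. The trapezoid bound for the convex function $(1+\zeta^2)^n$ gives
$$\zeta_1\int_0^{\zeta_0}S^2\,d\zeta\le0.52\,(n+2)^2q^{2n+1}J_1^2\le0.13J_1^2 .$$
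This proves (2).

*Step 2.* While $L<0$, use $\zeta$ as independent variable, and put $k=L^2/(2x^{n+2})$ and $p=x\dot x/L$. From $\dot L=x^nS$ and $\ddot x=x^{n-1}S'/(n+1)$ we obtain
$$k'=(n+2)pk-S,\qquad p'=-p^2+\frac{pS}{2k}-\frac{S'}{2(n+1)k}. \tag{3}$$
Let $a=1/(5\zeta_1)$ and $\delta=a/(n+2)$, so that $\delta\zeta_1\le1/30$. Start on the valley $\zeta=\zeta_0$ with
$$k=k_0=J_1e^{-a(\zeta_1-\zeta_0)},\qquad p=p_0\in(-\infty,\delta].$$
The energy relation $x^n[k(p^2+(1-\zeta p)^2)+f]=1/2$ determines $x$. Its bracket is positive because $k_0>3.2\bar J$ and $|f(\zeta_0)|\le1.2\bar J$.

On $(\zeta_0,\zeta_1]$ we have $S>0$ and $S'/S\ge(n-1)/\zeta$. So $p'<0$ whenever $p=\delta$, and $p\le\delta$ persists. Then $k'\le ak-S$. If the orbit arrived at $\zeta_1$ with $L<0$ throughout, we would have
$$e^{-a(\zeta_1-\zeta_0)}k(\zeta_1)\le k_0-e^{-a(\zeta_1-\zeta_0)}\,[J_1-J(\zeta_0)]<0,$$
because $J(\zeta_0)<0$. This is impossible, so $\Psi<0$ until $L$ vanishes.

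Initially $R\dot R=|L|\,[\zeta_0-(1+\zeta_0^2)p_0]>0$, and $(R\dot R)^{\textstyle\cdot}=1-(n+2)\Psi\ge1$ while $\Psi\le0$. If $L$ vanishes, then $\dot R>1$ at that moment and Lemma 2(a) applies. Whether or not it does, the orbit escapes without leaving $Q_+$.

*Step 3.* To follow the orbit backwards, set $b=S/k$ and $w=p+b/(2n+2)$. Then (3) becomes
$$k'=(n+2)wk-\frac{3n+4}{2n+2}S,\qquad w'=-w^2+\frac{bw+b^2}{2(n+1)} .$$
Completing squares gives
$$-\frac{41}{40}w^2\le w'\le\frac{41\,b^2}{80(n+1)} . \tag{4}$$
The left inequality gives $w\le1.04\,\delta$ on $[0,\zeta_0]$. Integrating the equation for $k$, and applying the second mean value theorem to the term in $S=J'$, we get
$$k\ge k_0e^{-1.04a\zeta_0}-\tfrac85\cdot2\bar J\ge k_* .$$
The right inequality in (4) now bounds $w$ from below. So the solution extends to $\zeta=0$, and by (2), $w(0)\ge p_0-\delta$.

At $\zeta=0$ we have $w=p$. Thus $p(0)\ge0$ for $p_0=\delta$, while the left inequality in (4) gives $p(0)\le0$ for $p_0=0$. Some $p_*\in[0,\delta]$ therefore gives $\dot x=0$ on the $x$ axis.

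As $p_0\to-\infty$, the initial state tends to that of the valley orbit at the origin. The states on the $x$ axis for $-\infty\le p_0\le p_*$ form $\mathcal C$. ∎

**Fans contain fans.** Put $l=n-3$ for odd $n$ and $l=n-4$ for even $n$. Let $Q'$ be the sector between $r_l$ and $r_{l+2}$. For even $n$ it is the mirror image of $Q$ in the $x$ axis.

**Lemma 6.** *There is a $T_1$ such that every fan contains an interior angle whose orbit reaches $r_l$, then escapes without leaving $Q'$, and attains $R=R_1+1$ before time $\tau+T_1$.*

*Proof.* Let $n$ be odd. The orbit $\phi_a$ returns to the origin from a direction with $v>0$. Otherwise Lemma 2(a), in reversed time, would contradict its having started at the origin. So it departs into $(r_{n-2},r_{n-1})\subset Q'$ in a direction with $v<0$, and $\dot R>1$ immediately afterwards. By Lemmas 4 and 2(a), nearby interior angles have the stated properties.

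Let $n$ be even. Reflect if necessary so that $Q'=Q_+$. The positive $x$ axis is $r_{n/2-2}$. Take the component adjacent to $\phi_a$ of the angles reaching it. By Lemma 4, the crossing states form a curve in $x>0$ with endpoints on $x=0$. One endpoint has $-\sin\alpha<\dot x<0$, and the other has $\dot x<-\sin\alpha$.

The curve $\mathcal C$ and its reflection under $\dot x\to-\dot x$ together join $(0,\sin\alpha)$ to $(0,-\sin\alpha)$ in the half-plane $x\ge0$. They therefore separate these two endpoints, and our curve meets one of them.

It cannot meet the reflected copy. By the symmetry $(z,t)\to(-z,-t)$, those orbits come from infinity without touching the origin. So it meets $\mathcal C$, and Lemma 5 applies. The time bound follows from the compactness of $\mathcal C$. ∎

*Proof of Theorem 1.* Given a fan, take the angle of Lemma 6 and its component among the angles reaching $r_l$. Near the end of this component on the side of $\phi_b$, Lemma 4 shows that the orbits reach $r_{l+2}$. They traverse $Q'$ with a single crossing of the valley.

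Apply Lemma 3 in $Q'$, with $y>0$ on $r_l$. We get three new fans $I^2,I^4,I^6$, which leave $Q'$ across $r_l$. Their exit times exceed $\tau$ by at most $T=(n+4)T_0$. Declare $I^2$ and $I^6$ to be the children, and repeat. By Lemma 6, applied to a fan and to one of its children, every fan meets two basins.

Orbits in the limit set $K$ leave sectors infinitely often, so they stay in $R<R_1$. Between the children of $I_w$ lies a fan $I^4$. It contains an angle $\phi^*$ whose orbit attains $R_1+1$ by time $(|w|+2)T+T_1$.

Let $\Lambda$ be a Lipschitz constant for the equations of motion in $R\le R_1+1$. Gronwall's inequality gives $|\phi-\phi^*|\ge ce^{-\Lambda T|w|}$ for all $\phi\in K$. By Lemma 1, $\dim F\ge\ln2/(\Lambda T)>0$.

For the second assertion let $n$ be odd. Take a curve of states, $0\le s\le1$, that starts in the basin of $Q$ and ends in another basin. Enlarge $R_1$ so that the curve lies in $R<R_1$. Call $s$ *settled* if, from some common time on, all orbits with nearby parameters remain in $Q$. Let $s_*$ be the first unsettled parameter. Its orbit does not escape, because basins are open. In particular it lies in no critical line, since for odd $n$ all orbits in such lines escape.

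Consider the angle $W$ relative to any critical line other than that of the valley of $Q$. It is defined on $[0,s_*]$. The late-time integer part of $W/\pi$ is locally constant, hence constant, on $[0,s_*)$. So orbit $s_*$ crosses each of these lines only finitely often, and it eventually stays in a wedge, in $-Q$, or in $Q$.

Lemma 2(c) excludes a wedge. It also excludes $-Q$: after the orbit crosses the ridge in $-Q$, $|L|$ increases by (1), so it cannot cross back. Hence orbit $s_*$ eventually stays in $Q$.

Since $s_*$ is unsettled, Lemma 3 applies near it. It gives orbits that leave $Q$ through the origin at arbitrarily late times, from both sides of the valley. They arrive from directions with $v>0$, since otherwise Lemma 2(a) would put their initial points outside $R_1$. They therefore escape at once through the two sectors adjacent to the ridge opposite that valley.

Number the sectors cyclically. We have shown that a curve meeting basin $j$ and another basin also meets the basins $j+(n\pm1)/2$. Since $(n+1)/2$ is prime to $n$, it meets them all. ∎

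**Large orders.** Laplace's formula [9, Theorem 8.21.2] and the identity $\sin\theta\,v'=n(\cos\theta\,P_n-P_{n-1})$ give, uniformly near $\theta=\pi/4$,
$$v=A[\cos\Phi+O(n^{-1})],\qquad v'=-nA[\sin\Phi+O(n^{-1})], \tag{5}$$
where $A=(\pi n\sin\theta/2)^{-1/2}$ and $\Phi=(n+\frac12)\theta-\frac\pi4$. Parity gives the behavior near $5\pi/4$.

The following construction will serve in both theories. Fix a small $\beta_1>0$. The two *windows* are the angular intervals of half-width $\beta_1$ around $\pi/4$ and $5\pi/4$. In the disk $D=\{R\le1-n^{-1/2}\}$ the field and its first two derivatives are $O(e^{-\sqrt n/2})$, so trajectories cross $D$ along nearly straight chords.

A *beam* of generation $j$ is a compact interval of launch angles whose trajectories, depending smoothly on $\phi$, have been reflected $j$ times outside $D$ and now cross it as follows:

- They start within $O(n^{-1/2})$ of one point, the *source*. This is the origin or a point of the unit circle in a window.
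- They leave $D$ in a window not containing the source, at points filling an arc of angular length at least $\beta_1/2$.

Take a point $P$ with $R=1+O(\ln n/n)$ whose direction $\theta_*$ is in the middle half of this arc. Magnify lengths near $P$ by a factor of order $n$. Describe a trajectory leaving $D$ by its tangent line, which has a magnified offset $b$ from $P$ and an incidence $\beta$ relative to the radius. Along the beam, $b$ runs through any prescribed bounded interval, while $\beta=\beta_0+o(1)$ for a fixed $\beta_0$ with $|\beta_0|\le\beta_1$.

In both applications the magnified force converges locally uniformly to that of a model field. It also decays exponentially towards $D$, uniformly in $n$. Hence the trajectories converge, uniformly for bounded $b$, to the model trajectories with asymptotes $(b,\beta)$.

If the model trajectory returns, the *return angle* $\beta'$, measured from the inward radius, converges as well. The next chord ends at the angle $\theta_*+\pi+2\beta'+o(1)$. So the opposite window corresponds to an interval of $\beta'$ of length $\beta_1$ inside $[-\beta_1,\beta_1]$.

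*Proof of Theorem 2.* Take $P$ on a ridge or valley, at the point where $|\Psi|=1$, and magnify by $n$. By (5), the model potential is $\pm e^X\cos Y$, with $X$ radial.

In a valley, the orbit $Y=0$ acquires $\dot X>1$. So do the orbits with $b=0$ and $|\beta|\le2\beta_1$, if $\beta_1$ is small. By Lemma 2(a), every beam meets several basins.

On a ridge, the orbit $Y=0$ returns, and its variation satisfies $\delta\ddot Y=e^X\delta Y$. The solution tending to 1 in the past is convex and ends with positive slope. So $\partial\beta'/\partial b\ne0$.

Choose $b_0\le1/10$ small, and then $\beta_1$ small. For $|\beta|\le2\beta_1$, all orbits with $|b|\le b_0$ return, and those with $b=\pm b_0$ have return angles of opposite signs and of modulus above $2\beta_1$. Each ridge in the middle half of the arc therefore yields a beam of the next generation. There are at least $cn$ such ridges, and the corresponding states on $\partial D$ are at least $c/n$ apart.

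It remains to bound the expansion. Let $t$ be magnified time, measured from the reflection. The magnified Hessian along the trajectory is $O(e^{-|t|/2})$. For a solution $\delta\mathbf r$ of the variational equation, the norm of $(\delta\mathbf r-t\,\delta\dot{\mathbf r},\ \delta\dot{\mathbf r})$ therefore changes by at most a bounded factor.

Since $|t|=O(n)$ along a chord, one reflection followed by one chord has derivative at most $Cn$ in the original units. So the children of a beam of generation $j$ are at least $cn^{-1}(Cn)^{-j}$ apart. Lemma 1 gives $\dim F\ge\ln(cn)/\ln(Cn)$, which proves the theorem. ∎

## 3. Relativistic multipole fields

On the plane of motion, the Weyl metric used in [1] is
$$ds^2=e^{2\Psi}dt^2-e^{2\gamma-2\Psi}(dx^2+dz^2),\qquad \gamma=\tfrac n2R^{2n}\left(P_n^2-P_{n-1}^2\right).$$
By Maupertuis' principle, the spatial trajectories are the geodesics of $e^{2u}(dx^2+dz^2)$, where
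$$u=\gamma+h(\Psi),\qquad h(\Psi)=-2\Psi+\tfrac12\ln\left(1-\mu e^{2\Psi}\right).$$
Here $\mu=0$ for light, and $\mu=E^{-2}$ for a particle of unit mass and energy $E$. Basins and the set $F$ are defined as before, using the same sectors.

**Theorem 3.** *For every $E_0>1$ there is an $n_0$ such that, for all $n\ge n_0$, $\dim F>0$ for light and for massive particles of every energy $E\ge E_0$.*

The mechanism is as follows. For large $n$, $u$ is almost harmonic, so the metric is almost flat and does not reflect on the scale $1/n$. Its small curvature is positive, however. The effect accumulates on trajectories that travel far along a minimum of $\gamma$, and it sends them back almost the way they came.

**The field near its extrema.** We work where $\Psi\le\frac12\ln E_0$. There $h'$ and $h''$ are bounded, and $h''\le0$.

Let $\Delta$ be the planar Laplacian. The field equations $\gamma_x=x(\Psi_x^2-\Psi_z^2)$, $\gamma_z=2x\Psi_x\Psi_z$ and $\Delta\Psi=-\Psi_x/x$ give $\Delta\gamma=-|\nabla\Psi|^2$. Hence
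$$\Delta u=-(1-h'')|\nabla\Psi|^2-h'\Psi_x/x . \tag{6}$$
Using (5) for the orders $n$ and $n-1$, we find near the windows
$$\gamma=\frac{R^{2n}}\pi\left[\cos2n\theta+O(n^{-1})\right],\qquad \frac{\gamma_\theta}{2n}=-\frac{R^{2n}}\pi\left[\sin2n\theta+O(n^{-1})\right].$$

Call a direction $\theta_*=j\pi/2n$ a *crest* if $j$ is odd and a *guide* if $j$ is even. Near it put
$$\xi=2n\ln R-\ln\pi,\qquad \eta=2n(\theta-\theta_*).$$
In the first window $\Phi=j\pi/2+\eta/2-\pi/8+O(\beta_1)$. So in each window, every second crest and every second guide has $\Psi<0$ throughout $|\eta|\le1/2$. We use only these. Since also $\Psi=O(n^{-1/2})$ for bounded $\xi$, all trajectories below respect the restriction on $\Psi$.

Up to a constant factor the metric is $e^{2U}(d\xi^2+d\eta^2)$, with $U=u+\ln R$. From now on, upper signs refer to crests and lower signs to guides, and derivatives are taken in $(\xi,\eta)$. Uniformly for $\xi\ge0$ and $|\eta|\le1/2$,
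$$\nabla U=\mp e^\xi\left[(\cos\eta,-\sin\eta)+O(n^{-1/2})\right],\qquad \frac cn\,e^\xi\le-\Delta U\le\frac Cn\,e^\xi . \tag{7}$$
The second estimate follows from (6), since $n^2v^2+v'^2=n^2A^2[1+O(n^{-1})]$ and the last term of (6) is smaller than the first by a factor $O(n^{-1/2})$.

For $\xi$ bounded above, the magnified force is $O(e^{\xi/2})$. The beam construction therefore applies, with $P$ at $\xi=\eta=0$ and model field $U=\mp e^\xi\cos\eta$.

Let $\chi$ be the angle of the velocity from the $\xi$ direction, and let a prime denote the derivative with respect to Euclidean arc length in $(\xi,\eta)$. Then
$$\xi'=\cos\chi,\qquad\eta'=\sin\chi,\qquad\chi'=U_\eta\cos\chi-U_\xi\sin\chi .$$
For $\psi=\chi+\eta$, estimate (7) gives
$$\eta'=\sin(\psi-\eta),\qquad \psi'=\pm e^\xi(\sin\psi+\varrho),\qquad|\varrho|\le e^{-\xi}+O(n^{-1/2}). \tag{8}$$

*Proof of Theorem 3. Step 1: escape along guides.* By (8), at a guide the region $\xi\ge4$, $|\eta|\le1/10$, $|\psi|\le1/10$ is forward invariant, and $\xi\to\infty$ in it. The model trajectories with $b=0$ and $|\beta|\le2\beta_1$ enter its interior if $\beta_1$ is small. So every beam meets several basins.

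Fix such a $\beta_1\le1/100$. Next choose $\epsilon\ll\beta_1$, then $\xi_0$ large in terms of $\epsilon$, and finally $n$ large. The constants in $O(\epsilon)$ below are absolute.

*Step 2: the model at a crest.* With $\sigma=e^\xi\sin\eta$, the quantity $\chi-\sigma$ is conserved in the model. Write it as $\beta$ on outgoing trajectories and as $\pi+\beta'$ (mod $2\pi$) on returning ones. Then
$$\frac{d\eta}{d\xi}=\tan(\beta+\sigma),\qquad\frac{d\sigma}{d\xi}=\sigma+e^\xi\cos\eta\,\tan(\beta+\sigma),$$
with $\beta'$ in place of $\beta$ on the return.

Suppose that $|\beta|\le2\beta_1$, and that $|\sigma|\le3\beta_1$ and $\cos\eta>0$ at $\xi_0$. Then $|\sigma|\le3\beta_1$ for all $\xi\le\xi_0$. Indeed, while $e^\xi>3\beta_1$, $\cos\eta$ stays positive and $d\sigma/d\xi$ has the sign of $\sigma$ whenever $|\sigma|=3\beta_1$. For smaller $\xi$ the bound is automatic. The trajectory thus extends to $\xi=-\infty$, where $\beta$ is its incidence, or $\beta'$ its return angle.

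Apply this to the arc of states near $\eta=0$ with $\xi=\xi_0$, $\beta=\beta_0$ and $|\psi|\le2\epsilon$. Their asymptotic offsets fill an interval, and an asymptote determines its trajectory. So the beam contains a subinterval whose trajectories reach $\xi_0$ with $|\eta|\le\epsilon$ and $\beta=\beta_0+o(1)$, while $\psi$ runs from $-\epsilon$ to $\epsilon$.

*Step 3: the turn.* We may assume $|\varrho|\le\epsilon/2$ for $\xi\ge\xi_0-1$. By (8), $|\eta|\le\epsilon$ persists as long as $|\psi|\le\epsilon$.

If $\psi$ attains $\epsilon$, it increases to $\pi-\epsilon$ within arc length $O(e^{-\xi_0}\ln(1/\epsilon))\le\epsilon$. Afterwards it stays within $\epsilon$ of $\pi$, as long as $\xi\ge\xi_0$ and $|\eta|\le1/2$. We call this a positive turn. During it $\chi$ crosses $\pi/2$ once, transversally, at a height $\xi_t$ that depends continuously on $\phi$. Negative turns are defined symmetrically.

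The angles with positive and with negative turns form disjoint open sets, each containing one end of our subinterval. Moving inwards from either end, we arrive at a trajectory that never turns, so $\xi_t\to\infty$. For either sign, and any fixed $C_1$, there is therefore an interval on which $\xi_t$ runs from $\xi_0+1$ to $\xi_0+C_1n$ and stays between these values.

*Step 4: the return angle.* Consider such a positive turn. Write the outgoing and returning branches as graphs $\eta_+(\xi)$ and $\eta_-(\xi)$, with angles $\chi_+$ and $\chi_-$. Put
$$B=-\int_{\eta_+}^{\eta_-}U_\xi\,d\eta,\qquad H=\chi_--\chi_+-B .$$
On each branch $d\chi/d\xi=U_\eta-U_\xi\,d\eta/d\xi$. Hence, while $|\eta_-|\le1/2$,
$$\frac{dH}{d\xi}=\int_{\eta_+}^{\eta_-}\Delta U\,d\eta=-\kappa B,$$
where $c/n\le\kappa(\xi)\le C/n$ by (7), with adjusted constants. Since $H(\xi_t)=0$,
$$H(\xi)=\int_\xi^{\xi_t}\kappa(s)\,[\chi_-(s)-\chi_+(s)]\exp\Big(-\int_\xi^s\kappa\Big)\,ds . \tag{9}$$

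We have $0\le\chi_--\chi_+\le2\pi$. So $0\le H\le2\pi$ and $|B|\le2\pi$. By (7), $|\eta_--\eta_+|\le4\pi e^{-\xi}\le\epsilon$. The returning branch thus stays in $|\eta|\le3\epsilon$ all the way down to $\xi_0$.

It follows that $\chi_--\chi_+=\pi+O(\epsilon)$ outside the short turn. At $\xi_0$ we have $B=\sigma_--\sigma_++o(1)$, so $H=\pi+\beta'-\beta+o(1)$. Equation (9) now yields
$$\beta'=\beta_0-\pi\exp\Big(-\int_{\xi_0}^{\xi_t}\kappa\,d\xi\Big)+O(\epsilon). \tag{10}$$
Negative turns give the opposite sign in front of $\pi$.

The exponential is $1-O(1/n)$ at $\xi_t=\xi_0+1$. It is below $\epsilon$ at $\xi_t=\xi_0+C_1n$, if $C_1$ is large. By continuity, $\beta'$ takes every value in $[-2\beta_1,2\beta_1]$ except possibly those within $O(\epsilon)$ of $\beta_0$. For these trajectories $|\sigma_-(\xi_0)|\le2\beta_1+4\epsilon\le3\beta_1$, so by Step 2 they re-enter $D$ with return angle $\beta'+o(1)$.

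*Step 5: the dimension.* The opposite window corresponds to an interval of $\beta'$ of length $\beta_1$. After removing the $O(\epsilon)$ neighborhood of $\beta_0$, an interval of length at least $\beta_1/3$ remains on one side. So the crest produces a beam of the next generation.

For each beam choose two crests at least $\beta_1/8$ apart, and take the resulting beams as its children. For fixed $n$ and $E$, all the reflections have bounded length, lie in a fixed compact region where $u$ is smooth, and cross $\partial D$ uniformly transversally. The derivative of one reflection followed by one chord is therefore bounded by some $\lambda>1$.

The children of a beam of generation $j$ are then at least $c\lambda^{-j}$ apart. Lemma 1 gives $\dim F\ge\ln2/\ln\lambda>0$. ∎

## 4. Conclusions

For Newtonian halos, the fractal escape observed in [1] is now a theorem at every order $n\ge3$, and in terms of Hausdorff dimension. The growth of the dimension, seen there up to $n=9$, ends at the largest possible value: the deficit from 1 is $O(1/\ln n)$. For odd $n$ the mixing is complete, since any uncertainty that leaves two exits possible leaves all $n$ possible.

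In general relativity, both massive particles and light have fractal escapes at all large orders. By (6) and (10), the reflection responsible comes from the term $|\nabla\Psi|^2$, which the nonlinearity of the field equations introduces. Light is therefore not regular for all $n$.

Several questions remain open. We have not estimated $n_0$, so Theorem 3 neither confirms nor contradicts the relativistic computations of [1] for $n\le5$. We have not proved that the Newtonian dimension is monotone in $n$, or that the Wada property holds for even $n$. Our bounds also do not give the numerical values of the dimension at low orders.
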